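# Observationally Complete Call-by-Value Calculi of Control Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known complete calculi of call-by-value control capture equality of continuation-passing images, which is strictly finer than observational equivalence. We show that two equations close the gap. At finitary types they generate observational equivalence over $\beta\eta$, and with general recursion three more equation schemes suffice. For natural numbers and for the type-free $\lambda\mu$-calculus, the same two equations and the usual induction principles give a logic that is complete relative to first-order programs.

## Introduction

Felleisen et al. [6] introduced calculi of control in order to show by calculation that one piece of a program can replace another. Sabry and Felleisen [15], Hofmann [8] and Selinger [17] found axioms that prove exactly the equations of the continuation-passing style (CPS) semantics. Hasegawa's CCV $\lambda\mu$-calculus [7] presents this theory by confluent reduction rules.

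CPS completeness stops short of the original aim. The CPS equations remain valid when a print instruction is added, so they cannot identify $M;M$ with $M$. Yet no context built from functions and control operators distinguishes the two. We ask which laws are missing.

For pure languages there is no good answer. Observational equivalence in finitary PCF is undecidable [11], and inequivalence is semidecidable, so no effective axiomatization exists. With control there are effective fully abstract models [4, 9]. Moreover, Laird [9, §2] axiomatized one fragment, the call-by-name simply typed $\lambda$-calculus with two constants and no recursion. His system has one extra equation for each arity. We know of no finite system, and of no complete system that covers recursion.

We prove that two laws are enough. In the notation of [7], where $N\upharpoonright x:=M$ means "let $x=M$ in $N$", they are

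$$
\begin{array}{lll}
(\mathit{idem}) & M;M\ =\ M & (M:\mathbf 1\to\mathbf 0),\\[2pt]
(\mathit{det}) & (x,\lambda\_.M)\upharpoonright x:=M\ \ =\ \ (x,\lambda\_.x)\upharpoonright x:=M\qquad & (M:\mathsf{bool}).
\end{array}
$$

The first says that restarting a computation is harmless. The second says that a boolean computation that has returned once will return the same answer again. Call a type *finitary* if it is built from $\mathbf 0,\mathbf 1,+,\times,\to$. Our results are the following.

1. At finitary types and without recursion, $\beta\eta$ and the two laws prove exactly the observational equivalences (Thm. 3.3).
2. With general recursion, three further equation schemes suffice, and no induction rule is needed (Thm. 3.6). Adding any unprovable equation makes the theory inconsistent (Cor. 3.7).
3. With natural numbers, and in the type-free calculus, every inequation is provably equivalent to one between two programs of type $\mathsf N\to\mathsf{bool}$. Hence the two laws, added to a standard logic of computable functions, are complete relative to such programs (Thm. 4.7).

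Result 1 replaces Laird's infinite family by two closed equations. Results 2 and 3 are the main contributions. We also settle a question of [7] on typed multitasking, for programs with no other effects (Example 4.9).

The method is to expand an *unknown* functional into a decision tree. By (idem), we may restart the whole computation as soon as an argument has answered. By (det), the restarted computation may use that answer. Longley [12] and Laird [9, 10] used such decompositions in models. Here they are derived from the two laws.

## 1. The calculus and its laws

### 1.1. Syntax and evaluation

We extend the CCV $\lambda\mu$-calculus by data and recursion. Applications are written in administrative normal form.

**Definition 1.1.** The types are

$$A::=\mathbf 0\mid\mathbf 1\mid A+A\mid A\times A\mid A\to A\mid\mathsf N\mid\mathsf D,$$

where $\mathsf N$ is identified with $\mathbf 1+\mathsf N$ and $\mathsf D$ with $\mathsf D\to\mathsf D$. The syntax is

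$$
\begin{array}{ll}
\text{values} & V,W::=x\mid()\mid(V,W)\mid\mathsf{inl}\,V\mid\mathsf{inr}\,V\mid\lambda x.M\mid\mathsf{rec}\,f.V\\
\text{terms} & M::=V\mid VW\mid\mu k.J\\
\text{frames} & K::=[k]\square\mid J\upharpoonright x:=\square\\
\text{jumps} & J::=K[M]\mid\mathsf{case}\,V\{\mathsf{inl}\,x.J,\ \mathsf{inr}\,y.J\}\mid\mathsf{case}\,V\{(x,y).J\}\mid\mathsf{case}\,V\{\}.
\end{array}
$$

Typing is as usual. A continuation variable or frame accepts terms of one type, and jumps have no type. In $\mathsf{rec}\,f.V$, both $f$ and $V$ have the same function type. A *phrase* $X$ is a term or jump together with a typing environment. It is *finitary* if it and its environment involve neither $\mathsf N$ nor $\mathsf D$.

We write $J\{K/k\}$ for the replacement of every frame $[k]\square$ by $K$. Let $\mathsf{bool}=\mathbf 1+\mathbf 1$, and use the usual notation for booleans, numerals and tuples. We abbreviate

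- $N\upharpoonright x:=M$ for $\mu k.([k]N)\upharpoonright x:=M$, and $M;N$ for the same with $x$ fresh;
- $\lambda\_.M$ for $\lambda x.M$, and $\lambda\_.J$ for $\lambda x.\mu k.J$, with $x,k$ fresh;
- $\Omega$ for the jump $\mathsf{case}\,z\{\}\upharpoonright z:=(\mathsf{rec}\,f.\lambda x.fx)()$, and $\bot$ for $\lambda\_.\Omega$.

Applications of non-values are expanded by let-bindings. The type-free terms of [7] are then terms all of whose variables have type $\mathsf D$. If a value $Z$ has distinguished free variables, $Z\langle\vec V\rangle$ is the result of substituting $\vec V$ for them.

**Definition 1.2.** Jumps are evaluated by the evident rules for $\mathsf{case}$ and by

$$
\begin{array}{ll}
J\upharpoonright x:=V\ \to\ J\{V/x\}, & K[\mu k.J]\ \to\ J\{K/k\},\\
K[(\lambda x.M)V]\ \to\ K[M\{V/x\}],\qquad & K[(\mathsf{rec}\,f.V)W]\ \to\ K[V\{\mathsf{rec}\,f.V/f\}\,W].
\end{array}
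$$

Fix a top-level continuation variable $\tau$ accepting $\mathsf{bool}$. *Closed* means having no free variable other than $\tau$. Write $J\Downarrow b$ if $J\to^*[\tau]b$. For phrases in the same environment, $X\lesssim Y$ means that $C[X]\Downarrow b$ implies $C[Y]\Downarrow b$, for every context $C$ that binds the environment and yields closed jumps. *Observational equivalence* $X\approx Y$ means $X\lesssim Y\lesssim X$.

Evaluation is deterministic, and its steps are preserved by substitution of values and frames. A jump with no free ordinary variables either makes a step or has the form $[k]V$.

### 1.2. Equations

**Definition 1.3.** The $\beta$-equations are $(\lambda x.M)V=M\{V/x\}$ and the evaluation rules for let, $\mu$ and $\mathsf{case}$. The $\eta$-equations are the following, with the usual freshness conditions:

$$
\begin{array}{c}
\lambda x.Vx=V,\qquad \mu k.[k]M=M,\qquad K[x]\upharpoonright x:=M\ =\ K[M],\\[2pt]
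V=()\quad(V:\mathbf 1),\qquad J=\mathsf{case}\,V\{\}\quad(V:\mathbf 0),\\[2pt]
J\{V/z\}=\mathsf{case}\,V\{(x,y).J\{(x,y)/z\}\},\\[2pt]
J\{V/z\}=\mathsf{case}\,V\{\mathsf{inl}\,x.J\{\mathsf{inl}\,x/z\},\ \mathsf{inr}\,y.J\{\mathsf{inr}\,y/z\}\}.
\end{array}
$$

These are the standard equations of the CPS semantics, and the rules of [7] follow from them.

**Definition 1.4.** The theory $\mathbf T$ is the congruence generated by $\beta\eta$, (idem) and (det). The theory $\mathbf T_{\mathsf{rec}}$ has in addition

$$
\begin{array}{ll}
(\mathit{roll}) & \mathsf{rec}\,f.\,V\{W/g\}=V\{(\mathsf{rec}\,g.\,W\{V/f\})/g\}\qquad(f\notin V,\ g\notin W),\\
(\mathit{diag}) & \mathsf{rec}\,f.\,\mathsf{rec}\,g.\,V=\mathsf{rec}\,f.\,V\{f/g\},\\
(\mathit{loop}) & \mathsf{rec}\,f.\,\lambda x.\,fV=\bot.
\end{array}
$$

The first two are the Conway identities [2]. With $W=f$, (roll) is the unfolding law.

**Remark 1.5.** Each of (idem) and (det) amounts to one closed equation: take $M=m()$ and abstract $m$. The law (det) is the equational lifting law of [3], restricted to booleans. The restriction matters because a continuation can be entered twice, as in Thielecke's examples [18]. Take $M=\mu k.[k]\mathsf{inl}(\lambda\_.[k]\mathsf{inr}())$, and test a pair $(x,m)$ as follows. If $x$ is $\mathsf{inr}()$, answer false. Otherwise run $m()$, call the resulting function if there is one, and answer true. The two sides of (det) give different answers.

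### 1.3. Soundness

We use closed instances, in the manner of Mason and Talcott [13].

**Definition 1.6.** Write $J\sqsubseteq J'$ if $J\sigma\Downarrow b$ implies $J'\sigma\Downarrow b$ for every substitution $\sigma$ of closed values and closed frames. Write $M\sqsubseteq M'$ if $[k]M\sqsubseteq[k]M'$ for fresh $k$. Let $\equiv$ be the associated equivalence.

Since $J\{V/x\}$ is the reduct of $J\upharpoonright x:=V$, the relation $V\sqsubseteq V'$ implies $J\{V/x\}\sqsubseteq J\{V'/x\}$. We use this without mention.

**Lemma 1.7.** *Let $U,U'$ be closed values of function type, and $K,K'$ closed frames.*

1. *If $L[UW]\sqsubseteq L[U'W]$ for all closed frames $L$ and closed values $W$, then $U\sqsubseteq U'$.*
2. *If $K[V]\sqsubseteq K'[V]$ for all closed $V$, then $J\{K/k\}\sqsubseteq J\{K'/k\}$ for all $J$.*
3. *Let $U=\mathsf{rec}\,f.V$, $U_0=\bot$ and $U_{n+1}=V\{U_n/f\}$. Then $U_n\sqsubseteq U_{n+1}\sqsubseteq U$. If $J\{U/f\}$ is closed and $J\{U/f\}\Downarrow b$, then $J\{U_n/f\}\Downarrow b$ for some $n$.*

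*Proof.* (1) Let $J$ have only $f$ and $\tau$ free. We show that $J\{U/f\}\Downarrow b$ implies $J\{U'/f\}\Downarrow b$, by induction on the number of steps. Unless $J$ has the form $L[fW]$, it is final or makes a step that commutes with both substitutions.

If $J=L[fW]$, let $L[UW]\to J_1$. Then $J\{U/f\}\to J_1\{U/f\}$, so $J_1\{U'/f\}\Downarrow b$ by induction. Hence $L[UW]\{U'/f\}\Downarrow b$, and the hypothesis gives $J\{U'/f\}\Downarrow b$.

(2) Use the same induction. The exceptional form is now $J=[k]V$. If $K=[\tau]\square$, then $V$ is a boolean constant and the hypothesis applies directly. Otherwise let $K[V]\to J_1$ and continue as in (1).

(3) By (1), $\bot$ is least and $U\equiv V\{U/f\}$. This gives the chain. We show by induction on $n$ that if $J\{U/f\}\Downarrow b$ within $n$ steps, then $J\{U_n/f\}\Downarrow b$. If $J=L[fW]$, the induction hypothesis gives $L[VW]\{U_{n-1}/f\}\Downarrow b$. The function applied there is $U_n$, and we may raise the remaining copies of $U_{n-1}$ to $U_n$. In the other cases $J$ is final or makes a step by itself. ∎

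**Lemma 1.8.** *The relation $\sqsubseteq$ is preserved by all constructors. Hence $X\sqsubseteq Y$ implies $X\lesssim Y$.*

*Proof.* Use Lemma 1.7(1) for $\lambda$ and Lemma 1.7(2) for the body of a let-binding. For $\mathsf{rec}$, compare the approximants and use Lemma 1.7(3). The other cases follow from Definition 1.6. ∎

**Proposition 1.9.** *If $X=Y$ in $\mathbf T_{\mathsf{rec}}$, then $X\equiv Y$.*

*Proof.* By Lemma 1.8 it suffices to check closed instances of the axioms. The $\eta$-equations for $\lambda$ and let follow from Lemma 1.7(1) and (2). The other $\beta\eta$-equations are evaluation steps or trivial.

For (idem) and (det), evaluate $[k]M$ with $k$ fresh. If this diverges or reaches $\tau$, both sides do the same in every frame. Suppose it reaches $[k]V$. For (idem), $K[M;M]$ then evaluates to $K[M]$. For (det), $V$ is a boolean constant. So $M\equiv V$, and both sides are equivalent to $(V,\lambda\_.V)$.

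Both sides of (loop) diverge on every argument. By Lemma 1.7(3), $\mathsf{rec}\,f.V$ is the least $U$ with $V\{U/f\}\sqsubseteq U$. The remaining laws follow from this.

For (roll), put $u=\mathsf{rec}\,f.V\{W/g\}$ and $v=\mathsf{rec}\,g.W\{V/f\}$. Then $V\{v/g\}$ solves the equation of $u$, so $u\sqsubseteq V\{v/g\}$. Symmetrically $v\sqsubseteq W\{u/f\}$, whence $V\{v/g\}\sqsubseteq u$.

For (diag), call the two sides $u$ and $v$. We have $u\equiv V\{u/f,u/g\}$, so $v\sqsubseteq u$. Also $\mathsf{rec}\,g.V\{v/f\}\sqsubseteq v$, so $u\sqsubseteq v$. ∎

## 2. Expansion of functionals

All equations in this section are derived in $\mathbf T$.

### 2.1. Selectors

**Notation 2.1.** Let $\neg A=A\to\mathbf 0$ and $o=\neg\mathbf 1$. For a sequence $\Phi=(A_1,\dots,A_m)$, let $\neg\Phi=\neg(A_1\times\dots\times A_m)$.

We identify a jump $J$ with the term $\mu\delta.J$ of type $\mathbf 0$, where $\delta$ is fresh, and with the value $\lambda\_.J$ of type $o$. The inverse conversions are $M\mapsto\mathsf{case}\,z\{\}\upharpoonright z:=M$ and application to $()$. They are inverses by $\beta\eta$. Thus $F(\vec V)$ is a jump for $F:\neg\Phi$, and

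$$(\lambda\vec x.J)(\vec V)=J\{\vec V/\vec x\},\qquad\lambda\vec x.F(\vec x)=F.$$

A *selector* is a value of type $\mathsf{Sel}_n=\neg(o,\dots,o)$, with $n\ge0$ copies of $o$. Put $\pi_i=\lambda\vec a.\,a_i$. The letters $a,b,c$ denote variables of type $o$.

**Lemma 2.2 (restart).** *Let $H$ be a jump, $h:\mathsf{Sel}_1$ a variable, and $P=H\{\pi_1/h\}$. Then $P=H\{\lambda\_.P/h\}$.*

*Proof.* Put $M=\mu k.H\{\lambda a.[k]a/h\}$, of type $o$. Let $K$ be the frame $a()\upharpoonright a:=\square$. Then $K[M]=P$, while $K[M;M]=(P\upharpoonright z:=M)=H\{\lambda\_.P/h\}$. Apply (idem). ∎

The next lemma says that, inside the $i$-th branch of a selector, the selector may be replaced by $\pi_i$.

**Lemma 2.3.** *Let $t:\mathsf{Sel}_n$.*

1. *For jumps $J_1,\dots,J_n$ and a variable $v:\mathsf{Sel}_n$,*
$$t(J_1\{t/v\},\dots,J_n\{t/v\})=t(J_1\{\pi_1/v\},\dots,J_n\{\pi_n/v\}).$$
2. *If $n\ge3$, then $t(a,b,\vec c)=s(a,u(b,\vec c))$, where $s=\lambda(a,b).t(a,b,\dots,b)$ and $u=\lambda(b,\vec c).t(b,b,\vec c)$.*

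*Proof.* We use induction on $n$, for all selectors, including those with free variables. The case $n=0$ is trivial.

Let $n=2$ and $M=\mu k.\,t([k]\mathsf{true},[k]\mathsf{false})$. Then $K[M]=t(K[\mathsf{true}],K[\mathsf{false}])$ for every frame $K$. For $m:\mathbf 1\to\mathsf{bool}$ put

$$m^\circ=\lambda(a,b).\ \mathsf{case}\,y\{\mathsf{true}.a,\ \mathsf{false}.b\}\upharpoonright y:=m().$$

We have $(\lambda\_.M)^\circ=t$, $(\lambda\_.\mathsf{true})^\circ=\pi_1$ and $(\lambda\_.\mathsf{false})^\circ=\pi_2$. Now (1) results from placing both sides of (det) in the frame that sends $(x,m)$ to

$$\mathsf{case}\,x\{\mathsf{true}.J_1\{m^\circ/v\},\ \mathsf{false}.J_2\{m^\circ/v\}\}.$$

For $n=1$, apply the case $n=2$ to $\lambda(a,b).t(a)$, with $J_1\{\lambda a.v(a,a)/v\}$ in both branches.

Let $n\ge3$. Lemma 2.2 for $H=t(a,h(b),h(c_3),\dots,h(c_n))$ gives

$$t(a,b,\vec c)=s(a,\,t(a,b,\vec c)).$$

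Next regard $b$ as a parameter, and let $w=\lambda(a,\vec c).t(a,b,\vec c)$, of type $\mathsf{Sel}_{n-1}$. By induction, $w(w(a,b,\dots,b),\vec c)=w(a,\vec c)$. That is, $t(s(a,b),b,\vec c)=t(a,b,\vec c)$. Combining these with the case $n=2$ for $s$, we get

$$t(a,b,\vec c)=s(a,\,t(s(a,b),b,\vec c))=s(a,\,t(b,b,\vec c)).$$

This is (2). For (1), rewrite every displayed $t$ by (2). Then apply (1) to $s$ and to $u$. The copy of $t$ substituted in $J_1$ has $s$ replaced by $\pi_1$, so it becomes $\pi_1$. The copy in $J_i$, for $i\ge2$, has $s$ replaced by $\pi_2$ and $u$ by $\pi_{i-1}$, so it becomes $\pi_i$. ∎

**Lemma 2.4 (expansion).** *Let $F:\neg(\mathsf{Sel}_{n_1},\dots,\mathsf{Sel}_{n_m})$. Put*

$$q=\lambda\vec a.\,F(\lambda\_.a_1,\dots,\lambda\_.a_m),$$

*and let $P_{ij}$ be $F(\vec t\,)$ with $\pi_j$ in place of $t_i$. Then*

$$F(\vec t\,)=q\bigl(t_1(P_{11},\dots,P_{1n_1}),\ \dots,\ t_m(P_{m1},\dots,P_{mn_m})\bigr).$$

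*Proof.* Put $P=F(\vec t\,)$. Let $H$ be $P$ with each $t_i$ replaced by $\lambda\vec c.\,t_i(h(c_1),\dots,h(c_{n_i}))$. Lemma 2.2 gives

$$P=q\bigl(t_1(P,\dots,P),\dots,t_m(P,\dots,P)\bigr).$$

Apply Lemma 2.3(1) to each $t_i$. ∎

**Remark 2.5.** For $m=1$, Lemma 2.4 is the family of equations that Laird takes as axioms [9, §2]. Lemmas 2.2 and 2.3(1) correspond to Padovani's stretching and shrinking lemmas [14], which he proves as observational equivalences.

### 2.2. Retractions

**Definition 2.6.** For sequences of types, $\Phi\lhd\Psi$ means that there are values $\vec E\langle\vec x\rangle:\Psi$ and $\vec R\langle\vec y\rangle:\Phi$ such that $R_i\langle\vec E\langle\vec x\rangle\rangle=x_i$ is provable for each $i$. Here $\vec x:\Phi$ and $\vec y:\Psi$ are their only free variables. Until Section 4, these values contain no $\mathsf{rec}$.

The *patterns* of a type are defined as follows. The type $\mathbf 0$ has none, and $\mathbf 1$ has $()$. Sums and products have the injections and pairs of patterns, with distinct variables. A function type, and also $\mathsf N$, has a single variable as its only pattern. Let $\Phi_p$ list the types of the variables of $p$.

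**Lemma 2.7.**

1. *The relation $\lhd$ is a preorder that admits permutation and concatenation. If $\Phi\lhd\Psi$, then $\neg\Phi\lhd\neg\Psi$.*
2. *$A\to B\ \lhd\ \neg(A,\neg B)$.*
3. *$\neg A\lhd(\neg\Phi_p)_p$, where $p$ ranges over the patterns of $A$.*

*Proof.* (1) For negation, use $F\mapsto\lambda\vec y.F(\vec R\langle\vec y\rangle)$ and $G\mapsto\lambda\vec x.G(\vec E\langle\vec x\rangle)$. The rest is clear.

(2) Use $g\mapsto\lambda(x,d).\,d(y)\upharpoonright y:=gx$ and $G\mapsto\lambda x.\mu k.\,G(x,\lambda y.[k]y)$.

(3) Send $F$ to the values $\lambda\vec x_p.F(p)$, where $\vec x_p$ lists the variables of $p$. Reassemble them by nested case analysis. The composite is the identity by $\eta$. ∎

Call a sequence *flat* if it is a retract of a sequence of selector types.

**Proposition 2.8.** *Every finitary function type is flat.*

*Proof.* We first show that $\neg\Phi$ is flat whenever $\Phi$ is. By Lemma 2.7(1), we may assume that $\Phi$ consists of $m$ selector types. We use induction on $m$. Lemma 2.4 recovers $F:\neg\Phi$ from the selector $q$ and from the functionals obtained by abstracting the remaining $m-1$ variables in each $P_{ij}$. The types of those functionals are flat by induction.

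Now we show by induction on $A$ that $\Phi_p$ is flat for every pattern $p$ of $A$. By Lemma 2.7(3) and the first paragraph, this implies that $\neg A$ is flat. Only $A=A_1\to A_2$ needs an argument. We have

$$A\ \lhd\ \neg(A_1,\neg A_2)\ \lhd\ \bigl(\neg(\Phi_p,\neg A_2)\bigr)_p,$$

where $p$ ranges over the patterns of $A_1$. Each $(\Phi_p,\neg A_2)$ is flat by the induction hypotheses for $A_1$ and $A_2$. ∎

## 3. Completeness at finitary types

### 3.1. Proof by expansion, I: Control

**Notation 3.1.** For a phrase $X$, let $J$ be $X$ if it is a jump, and $[k]X$ with $k$ fresh otherwise. Let $\vec x,\vec k$ be the environment of $J$. Put $K_i=(d_i(y)\upharpoonright y:=\square)$ with $d_i$ fresh, and

$$X^\bullet=\lambda(\vec x,\vec d).\,J\{\vec K/\vec k\}.$$

This value has no free variables. It is $\beta$-equal to $C[X]$ for a context $C$ that depends only on the environment and type of $X$. Hence $X\lesssim Y$ implies $X^\bullet\lesssim Y^\bullet$. Conversely, applying $X^\bullet$ to $\vec x$ and the values $\lambda y.[k_i]y$ gives back $J$. So $X^\bullet=Y^\bullet$ proves $X=Y$.

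Call a phrase *finite* if it is finitary and $\mathsf{rec}$ occurs in it only inside $\Omega$.

**Lemma 3.2.** *A finite value $t:\mathsf{Sel}_n$ with no free variables is $\beta\eta$-equal to some $\pi_i$ or to $\bot$. If it contains no $\mathsf{rec}$, it equals some $\pi_i$.*

*Proof.* Consider finite jumps, values and frames with no free ordinary variables. Say that a jump *halts* if it reaches $\Omega$ or some $[k]V$. Define *good* values and frames by induction on types.

- The value $()$ is good, as are pairs and injections of good values.
- A frame $K$ is good if $K[V]$ halts for all good $V$.
- A function $U$ is good if $K[UW]$ halts for all good $K$ and $W$.

A direct induction on phrases shows the following. After substitution of good values and frames, every value and frame is good, every jump halts, and $K[M]$ halts for every term $M$ and good $K$.

Thus $t([k_1](),\dots,[k_n]())$ evaluates to some $[k_i]()$ or to $\Omega$. Evaluation steps are $\beta$-equalities. Substitute $a_i\upharpoonright z:=\square$ for each $k_i$ and abstract $\vec a$. ∎

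**Theorem 3.3.** *For finitary phrases without $\mathsf{rec}$, $X\approx Y$ holds if and only if $X=Y$ in $\mathbf T$.*

*Proof.* Soundness is Proposition 1.9. Suppose $X\approx Y$. Proposition 2.8 gives a retraction $(\vec E,R)$ of the type of $X^\bullet$ into selector types. Put $t_j=E_j\langle X^\bullet\rangle$ and $t'_j=E_j\langle Y^\bullet\rangle$. Then $t_j\approx t_j'$, and by Lemma 3.2 each is provably a projection.

These projections coincide. Indeed, the arguments with $[\tau]\mathsf{true}$ in place $i$ and $[\tau]\mathsf{false}$ elsewhere separate $\pi_i$ from the other projections. Hence

$$X^\bullet=R\langle\vec t\,\rangle=R\langle\vec t\,'\rangle=Y^\bullet. \qquad ∎$$

This last step follows Laird's argument for the minimal model [9, §2].

### 3.2. Proof by expansion, II: Recursion

We now work in $\mathbf T_{\mathsf{rec}}$ and eliminate recursion by equations. The key case is that of a selector.

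**Lemma 3.4.** *If $y:\mathsf{Sel}_n$, then $\mathsf{rec}\,y.W=W\{\bot/y\}$.*

*Proof.* Put $s=\lambda(c,\vec a).\,W\{\lambda\_.c/y\}(\vec a)$ and $Q_j=W\{\pi_j/y\}(\vec a)$. The variable $y$ occurs in neither. Lemma 2.4 for the functional $\lambda y.W(\vec a)$ gives

$$W=\lambda\vec a.\,s(y(\vec Q),\vec a).$$

For $v:\mathsf{Sel}_{n+1}$ let $Z\langle v\rangle=\mathsf{rec}\,y.\lambda\vec a.\,v(y(\vec Q),\vec a)$, so that $\mathsf{rec}\,y.W=Z\langle s\rangle$. Unfold once, and apply Lemma 2.3(1) to $s$:

$$Z\langle s\rangle(\vec a)=s\bigl(Z\langle s\rangle(\vec Q),\vec a\bigr)=s\bigl(Z\langle\pi_1\rangle(\vec Q),\vec a\bigr).$$

Now $Z\langle\pi_1\rangle=\mathsf{rec}\,y.\lambda\vec a.\,y(\vec Q)$. By $\eta$ we may move the pattern matching on $\vec a$ into each $Q_j$. Then (loop) gives $Z\langle\pi_1\rangle=\bot$. Therefore $Z\langle s\rangle(\vec a)=s(\Omega,\vec a)=W\{\bot/y\}(\vec a)$. ∎

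**Proposition 3.5.** *Every finitary phrase is provably equal to a finite one. A value is provably equal to a finite value.*

*Proof.* Working from the inside out, it suffices to treat $\mathsf{rec}\,f.V$ with $V$ finite. Take a retraction $(\vec E,R)$ of the type of $f$ into $m$ selector types, and put $W=V\{R\langle\vec y\rangle/f\}$. Then

$$\mathsf{rec}\,f.V=\mathsf{rec}\,f.\,W\{E_1\langle f\rangle/y_1,\dots,E_m\langle f\rangle/y_m\}.$$

We show by induction on $m$ that the right side equals a finite value, for every finite $W$ not containing $f$. For $m=0$, unfold once.

For $m>0$, use (diag) to replace $E_m\langle f\rangle$ by $E_m\langle g\rangle$ under an inner binder $\mathsf{rec}\,g$. With $y_1,\dots,y_{m-1}$ as parameters, (roll) and Lemma 3.4 give

$$\mathsf{rec}\,g.\,W\{E_m\langle g\rangle/y_m\}=W\{(\mathsf{rec}\,y_m.E_m\langle W\rangle)/y_m\}=W\{E_m\langle W\{\bot/y_m\}\rangle/y_m\}.$$

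The last value is finite and does not contain $y_m$. Apply the induction hypothesis to it. ∎

**Theorem 3.6.** *For arbitrary finitary phrases, $X\approx Y$ holds if and only if $X=Y$ in $\mathbf T_{\mathsf{rec}}$.*

*Proof.* By Proposition 3.5 we may assume that $X$ and $Y$ are finite. Repeat the proof of Theorem 3.3. Each $t_j$ and $t'_j$ is now provably a projection or $\bot$. The same arguments also separate $\pi_i$ from $\bot$. ∎

**Corollary 3.7.** *Adding an unprovable finitary equation to $\mathbf T_{\mathsf{rec}}$ makes all phrases of the same type and environment equal.*

*Proof.* If $X=Y$ is unprovable, some $t_j$ and $t'_j$ above have different canonical forms. So the new theory proves $[\tau]\mathsf{true}=[\tau]\mathsf{false}$ or $[\tau]\mathsf{true}=\Omega$. In the second case, substituting a negating frame for $\tau$ also gives $[\tau]\mathsf{false}=\Omega$. Either way $\mathsf{true}=\mathsf{false}$. Case analysis then equates all jumps, and hence all terms. ∎

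**Remark 3.8.** It follows that any model of $\mathbf T_{\mathsf{rec}}$ that separates the booleans is equationally fully abstract at finitary types. The proofs also compute a canonical form $R\langle\vec t\,\rangle$ for each equivalence class. This recovers the decidability known from the models [4, 9].

## 4. Natural numbers and the type-free calculus

With $\mathsf N$ or $\mathsf D$, the relation $J\approx\Omega$ expresses nontermination. So no effective system is complete. The natural aim is completeness relative to first-order facts, in the spirit of Cook [5].

### 4.1. The logic

**Notation 4.1.** We define values of function type by recursion with parameters. An equation $p\langle\vec x\rangle=V$, in which $V$ may contain expressions $p\langle\vec W\rangle$, stands for

$$p=\mathsf{rec}\,p.\lambda(\vec x,y).Vy,\qquad p\langle\vec W\rangle=\lambda y.\,p(\vec W,y).$$

The equation is then provable by unfolding. Simultaneous equations are solved by nesting. For $f:\mathsf D$, define

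$$\mathcal F(p)\langle f\rangle=\lambda x.\ p\langle y\rangle\upharpoonright y:=f\,p\langle x\rangle,\qquad\mathit{copy}\langle f\rangle=\mathcal F(\mathit{copy})\langle f\rangle.$$

**Definition 4.2.** The logic $\mathbf L$ derives inequations $X\le Y$ from finite sets of hypotheses of the same form. It has the rules of a precongruence, where a variable being bound must not be free in the hypotheses. Its axioms are the equations of $\mathbf T_{\mathsf{rec}}$ in both directions, together with

$$\Omega\le J,\qquad f\le\mathit{copy}\langle f\rangle\quad(f:\mathsf D).$$

It has two induction rules. In them, $\varphi$ is an inequation, and $f$ and $n$ are not free in the other hypotheses.

- *Scott induction.* From $\varphi\{\bot/f\}$, and from $\varphi\{V/f\}$ under the hypothesis $\varphi$, infer $\varphi\{\mathsf{rec}\,f.V/f\}$.
- *Numerical induction.* From $\varphi\{0/n\}$, and from $\varphi\{n+1/n\}$ under the hypothesis $\varphi$, infer $\varphi$.

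Apart from the two control laws, these are standard principles: Scott's logic [16] and minimal invariance for $\mathsf D$. An induction hypothesis is quantified over a variable by $\lambda$-abstracting both sides. An equation between values is the inequation $(V,W)\le(W,V)$, so the rules apply to equations as well. Scott induction gives $\mathit{copy}\langle f\rangle\le f$, and thus $\mathit{copy}\langle f\rangle=f$.

**Proposition 4.3.** *The logic $\mathbf L$ is sound for $\sqsubseteq$: every closed substitution that satisfies the hypotheses satisfies the conclusion.*

*Proof.* Scott induction is sound by Lemma 1.7(3). Numerical induction is sound because the closed values of $\mathsf N$ are the numerals. By Lemma 1.8 and Proposition 1.9, only the axiom for $\mathit{copy}$ remains. An operational proof for a language without control is in [1].

For a frame $K$ accepting $\mathsf D$, put $K^c=(K[\mathit{copy}\langle y\rangle]\upharpoonright y:=\square)$. Let $\prec$ be the least relation on phrases and frames that is preserved by all constructors and satisfies, at type $\mathsf D$,

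$$V\prec V'\ \Rightarrow\ V\prec\mathit{copy}\langle V'\rangle,\qquad K\prec K'\ \Rightarrow\ K\prec K'^{\,c}.$$

It is reflexive and closed under substitution of related values and frames. We have

$$K^c[V]\equiv K[\mathit{copy}\langle V\rangle],\qquad K[\mathit{copy}\langle V\rangle\,W]\equiv K^c[V\,\mathit{copy}\langle W\rangle].$$

Let $J\prec J'$ be closed and $J\to J_1$. These two equivalences move the inserted copies off the redex of $J'$. The corresponding step then yields $J'\equiv J_1'$ with $J_1\prec J_1'$. A final jump $[\tau]b$ is related only to itself. So $J\Downarrow b$ implies $J'\Downarrow b$. Take $J=K[V]$ and $J'=K[\mathit{copy}\langle V\rangle]$. ∎

### 4.2. Proof by expansion, III: A universal type

From now on, retractions may contain $\mathsf{rec}$ and are proved in $\mathbf L$. Let $S=\mathsf N\to\mathsf{bool}$. We view $s:S$ as a stream of binary selectors, using $(-)^\circ$ from Lemma 2.3:

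$$
\begin{aligned}
&\mathit{hd}\,s=(\lambda\_.s\,0)^\circ,\qquad\mathit{tl}\,s=\lambda n.\,s(n+1),\\
&t::s=\lambda n.\mu k.\,\mathsf{case}\,n\{0.\ t([k]\mathsf{true},[k]\mathsf{false}),\ \ n'+1.\ [k](s\,n')\}.
\end{aligned}
$$

By $\beta\eta$, we have $\mathit{hd}(t::s)=t$, $\mathit{tl}(t::s)=s$ and $\mathit{hd}\,s::\mathit{tl}\,s=s$.

**Lemma 4.4.** *Every sequence of copies of $S$ and $\mathsf{Sel}_3$ is a retract of $S$.*

*Proof.* An equation $Z\langle\vec x\rangle=t::Z\langle\vec V\rangle$, with $Z$ not occurring in $t$ or $\vec V$, has provably at most one solution. This follows by numerical induction on the argument, with the hypothesis quantified over $\vec x$. Define

$$\mathit{zip}\langle s,s'\rangle=\mathit{hd}\,s::\mathit{zip}\langle s',\mathit{tl}\,s\rangle,\qquad\mathit{ev}\langle u\rangle=\mathit{hd}\,u::\mathit{ev}\langle\mathit{tl}(\mathit{tl}\,u)\rangle.$$

Both $\mathit{ev}\langle\mathit{zip}\langle s,s'\rangle\rangle$ and $s$ solve $Z\langle s,s'\rangle=\mathit{hd}\,s::Z\langle\mathit{tl}\,s,\mathit{tl}\,s'\rangle$, so they are equal. It follows that $\mathit{ev}\langle\mathit{tl}\,\mathit{zip}\langle s,s'\rangle\rangle=s'$. Hence $(S,S)\lhd S$.

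Also $\mathsf{Sel}_2\lhd S$ by $t\mapsto t::\bot$, and $\mathsf{Sel}_3\lhd(\mathsf{Sel}_2,\mathsf{Sel}_2)$ by Lemma 2.3(2). The empty sequence is embedded by $\bot$. ∎

**Proposition 4.5.** *$\neg S\lhd S$.*

*Proof.* Let $B=\neg(o,o,S)$. We have $\neg S\lhd B$, by adding two dummy arguments and later filling them with $\Omega$. We show $B\lhd S$.

*Expansion.* For $F:B$, write $G(a,b,c,s)$ for $F(a,b,(\lambda\_.c)::s)$. Define a selector $F^\flat$ and values $F_1,\dots,F_4$ of type $B$ by

$$
\begin{array}{ll}
F^\flat(a,b,c)=F(a,b,\lambda\_.c),\qquad & F_i(a,b,s)=F(a,b,\pi_i::s)\quad(i=1,2),\\
F_3(a,b,s)=G(a,b,b,s), & F_4(b,c,s)=G(b,b,c,s).
\end{array}
$$

For $Z_1,\dots,Z_4:B$, and with $s'=\mathit{tl}\,s$, put

$$\mathcal N(\vec Z;a,b,s)=Z_3\Bigl(a,\ Z_4\bigl(b,\ (\mathit{hd}\,s)(Z_1(a,b,s'),Z_2(a,b,s')),\ s'\bigr),\ s'\Bigr).$$

Lemma 2.4 for the functional $\lambda t.F(a,b,t::s')$ gives

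$$F(a,b,s)=G\bigl(a,b,\ (\mathit{hd}\,s)(F_1(a,b,s'),F_2(a,b,s')),\ s'\bigr).$$

Lemma 2.3(2) gives $G(a,b,c,s')=F_3(a,F_4(b,c,s'),s')$. So $F(a,b,s)=\mathcal N(\vec F;a,b,s)$.

Lemma 2.2 for $H=F(a,b,\lambda n.\mu k.\,h([k](s\,n)))$ gives $F(a,b,s)=F^\flat(a,b,F(a,b,s))$. Together,

$$F(a,b,s)=F^\flat\bigl(a,b,\mathcal N(\vec F;a,b,s)\bigr).\tag{$*$}$$

*The two maps.* By Lemma 4.4, take an embedding $\mathit{pack}$ of $(\mathsf{Sel}_3,S,S,S,S)$ into $S$. Write $u_0,\dots,u_4$ for the components recovered from $u:S$. Define recursively

$$
\begin{aligned}
e\langle F\rangle&=\mathit{pack}\langle F^\flat,e\langle F_1\rangle,\dots,e\langle F_4\rangle\rangle,\\
r\langle u\rangle&=\lambda(a,b,s).\ u_0\bigl(a,b,\mathcal N(r\langle u_1\rangle,\dots,r\langle u_4\rangle;a,b,s)\bigr).
\end{aligned}
$$

Then $\rho\langle F\rangle=r\langle e\langle F\rangle\rangle$ satisfies

$$\rho\langle F\rangle(a,b,s)=F^\flat\bigl(a,b,\mathcal N(\rho\langle F_1\rangle,\dots,\rho\langle F_4\rangle;a,b,s)\bigr).\tag{$**$}$$

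*Proof of $\rho\langle F\rangle\le F$.* Use Scott induction on $r$, with the hypothesis $r\langle e\langle F\rangle\rangle\le F$ for all $F$. The base is trivial. The step follows from the hypothesis for $F_1,\dots,F_4$ and from $(*)$.

*Proof of $F\le\rho\langle F\rangle$.* Define $p\langle s\rangle=\mathit{hd}\,s::p\langle\mathit{tl}\,s\rangle$. By the uniqueness used in Lemma 4.4, $p\langle s\rangle=s$. Use Scott induction on $p$, with the hypothesis

$$F(a,b,p\langle s\rangle)\le\rho\langle F\rangle(a,b,s)\qquad\text{for all }F,a,b,s.$$

In the base case the left side is $F^\flat(a,b,\Omega)$, and $(**)$ applies. For the step, expand $F(a,b,\mathit{hd}\,s::p\langle\mathit{tl}\,s\rangle)$ by $(*)$. Each $F_i$ then occurs with last argument $p\langle\mathit{tl}\,s\rangle$. Applying the hypothesis to these four occurrences gives the right side of $(**)$. ∎

**Proposition 4.6.** *For every type $A$, we have $\neg A\lhd S$.*

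*Proof.* By Lemma 4.4 and Proposition 4.5, the retracts of $S$ are closed under concatenation and negation. Two more facts are needed.

*If $\neg\Phi\lhd S$, then $\neg(\mathsf N,\Phi)\lhd S$.* Let $(e,r)$ be the given retraction. For $G:\neg(\mathsf N,\Phi)$, put $G_0=\lambda\vec x.G(0,\vec x)$ and $G_+=\lambda(n,\vec x).G(n+1,\vec x)$. Define

$$
\begin{aligned}
e'\langle G\rangle&=\mathit{zip}\langle e\langle G_0\rangle,e'\langle G_+\rangle\rangle,\\
r'\langle u\rangle&=\lambda(n,\vec x).\ \mathsf{case}\,n\{0.\ r\langle\mathit{ev}\langle u\rangle\rangle(\vec x),\ \ n'+1.\ r'\langle\mathit{ev}\langle\mathit{tl}\,u\rangle\rangle(n',\vec x)\}.
\end{aligned}
$$

Numerical induction, quantified over $G$ and $\vec x$, gives $r'\langle e'\langle G\rangle\rangle(n,\vec x)=G(n,\vec x)$.

*We have $\mathsf D\lhd S$.* By Lemma 2.7(2), there is a retraction $(i,j)$ of $S\to S$ into $S$. Define simultaneously

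$$e\langle f\rangle=i\langle\lambda s.\ e\langle y\rangle\upharpoonright y:=f\,r\langle s\rangle\rangle,\qquad r\langle u\rangle=\lambda x.\ r\langle v\rangle\upharpoonright v:=j\langle u\rangle\,e\langle x\rangle.$$

The composite $\rho=r\circ e$ satisfies $\rho=\mathcal F(\rho)$. Direct calculation gives

$$\mathcal F(p)\circ\mathcal F(\rho)\circ\mathcal F(p)=\mathcal F(p\circ\rho\circ p),\qquad\mathcal F(p)\circ\mathcal F(p)=\mathcal F(p\circ p).$$

So Scott induction proves $p\circ\rho\circ p=p\circ p$ for $p=\mathit{copy}$. Since $\mathit{copy}$ is the identity, so is $\rho$.

Now repeat the induction of Proposition 2.8, with $\mathsf N$ and $\mathsf D$ as base cases. The invariant is that, for every pattern $p$, the types in $\Phi_p$ other than $\mathsf N$ form a retract of $S$. By the first fact, it implies $\neg\Phi_p\lhd S$. ∎

A value $P:S$ with no free variables computes a partial function $|P|$ from numbers to booleans, where $|P|(n)=b$ means $[\tau](Pn)\Downarrow b$.

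**Theorem 4.7.** *From any phrases $X,Y$ of the same type and environment, one can compute values $P,Q:\mathsf N\to\mathsf{bool}$ with no free variables such that:*

1. *each of $X\le Y$ and $P\le Q$ is derivable from the other in $\mathbf L$;*
2. *$X\lesssim Y$ holds if and only if $|P|\subseteq|Q|$.*

*Consequently $\mathbf L$, extended by the axioms $P\le Q$ for which $|P|\subseteq|Q|$, proves $X\le Y$ if and only if $X\lesssim Y$.*

*Proof.* Take the retraction $(E,R)$ of the type of $X^\bullet$ into $S$, and put $P=E\langle X^\bullet\rangle$ and $Q=E\langle Y^\bullet\rangle$. Then $X^\bullet=R\langle P\rangle$ and $Y^\bullet=R\langle Q\rangle$ are provable. Part (1) follows by monotonicity and Notation 3.1.

If $X\lesssim Y$, then $P\lesssim Q$, so $|P|\subseteq|Q|$. Conversely, suppose $|P|\subseteq|Q|$. For fresh $k$, the jump $[k](Pn)$ either diverges or reaches $[k]b$ with $b=|P|(n)$, and likewise for $Q$. So $P\sqsubseteq Q$ by Lemma 1.7(1). By (1) and Proposition 4.3, $X\sqsubseteq Y$. This proves (2), and it also shows that the added axioms are sound. ∎

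**Remark 4.8.** The theorem covers call-by-value PCF with control, and the type-free calculus of [7]. For type-free terms, allowing typed contexts does not change $\approx$. Given a separating context, erase its types and code data and recursion by $\lambda$-terms in the standard way. If only termination is observed, also replace one answer by divergence. The type-free term in the hole is unchanged.

### 4.3. Multitasking without store

Hasegawa [7, §3.1] asks whether coroutines that switch unboundedly often can be simply typed without mutable store, given a fixed-point combinator. The obstacle is that the channel between two agents must carry continuations that accept the channel itself.

**Example 4.9.** With natural numbers, this can be done. Let $(E,R)$ be the retraction $\neg S\lhd S$ of Proposition 4.5, which does not use $\mathsf D$. For channel variables $q,r:S$, put

$$\mathit{yield}\langle q\rangle=\mu k.\,R\langle q\rangle\bigl(E\langle\lambda q'.[k]q'\rangle\bigr),\qquad J\vartriangleright^q_rJ'=J\{E\langle\lambda r.J'\rangle/q\}.$$

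If $q\notin J'$ and $r\notin J$, the retraction equation and $\beta$ give the switching law

$$\bigl(J\upharpoonright q:=\mathit{yield}\langle q\rangle\bigr)\vartriangleright^q_rJ'\ \ =\ \ J'\vartriangleright^r_qJ.$$

The agent that yields forever is $\mathsf{rec}\,f.\lambda q.\ fq'\upharpoonright q':=\mathit{yield}\langle q\rangle$, of type $\neg S$.

The encoding replays computations, so it relies on the absence of effects such as output. As a fact about models, the existence of such a universal type is due to Longley [12] and Laird [9, 10].

## 5. Conclusion

Two laws separate CPS equality from observational equivalence. At finitary types they give a finite equational calculus, even with general recursion. For Turing-complete languages they reduce all higher-order reasoning to the comparison of first-order programs.

The complete calculi of [7, 8, 15, 17] describe the CPS theory, which is the base on which we build. The models of [4, 9] describe observational equivalence semantically. The closest earlier results are those of Padovani [14] and Laird [9]. Padovani decides equivalence in the minimal models of the simply typed $\lambda$-calculus. Laird derives an infinite axiomatization of one such model from definable retractions. Neither axiomatizes recursion.

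The finiteness in Theorem 3.6 depends on control in an essential way within our proof. The Conway identities alone are incomplete for least fixed points, even at first order [2]. Here they suffice together with (loop), because a recursive selector can be asked whether it calls itself.

We do not treat store or delimited control, where the two laws must change. We also give no confluent rewriting system for the extended theory: our canonical forms are computed by testing.

## References

[1] L. Birkedal, R. Harper. Relational interpretations of recursive types in an operational setting. *Inform. and Comput.* 155 (1999).

[2] S. L. Bloom, Z. Ésik. *Iteration Theories*. Springer, 1993.

[3] A. Bucalo, C. Führmann, A. Simpson. An equational notion of lifting monad. *Theoret. Comput. Sci.* 294 (2003).

[4] R. Cartwright, P.-L. Curien, M. Felleisen. Fully abstract semantics for observably sequential languages. *Inform. and Comput.* 111 (1994).

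[5] S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7 (1978).

[6] M. Felleisen, D. P. Friedman, E. Kohlbecker, B. Duba. A syntactic theory of sequential control. *Theoret. Comput. Sci.* 52 (1987).

[7] R. Hasegawa. Complete call-by-value calculi of control operators, I. arXiv:1707.02056, 2017.

[8] M. Hofmann. Sound and complete axiomatisations of call-by-value control operators. *Math. Structures Comput. Sci.* 5 (1995).

[9] J. Laird. Bistable biorders: a sequential domain theory. *Log. Methods Comput. Sci.* 3(2:5) (2007).

[10] J. Laird. On the expressiveness of affine programs with non-local control: the elimination of nesting in SPCF. *Fund. Inform.* 77 (2007).

[11] R. Loader. Finitary PCF is not decidable. *Theoret. Comput. Sci.* 266 (2001).

[12] J. Longley. Universal types and what they are good for. In *Domain Theory, Logic and Computation*, Kluwer, 2003.

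[13] I. A. Mason, C. L. Talcott. Equivalence in functional languages with effects. *J. Funct. Programming* 1 (1991).

[14] V. Padovani. Decidability of all minimal models. TYPES 1995; revised version, arXiv:1210.3599.

[15] A. Sabry, M. Felleisen. Reasoning about programs in continuation-passing style. *Lisp Symb. Comput.* 6 (1993).

[16] D. S. Scott. A type-theoretical alternative to ISWIM, CUCH, OWHY. *Theoret. Comput. Sci.* 121 (1993).

[17] P. Selinger. Control categories and duality. *Math. Structures Comput. Sci.* 11 (2001).

[18] H. Thielecke. Using a continuation twice and its implications for the expressive power of call/cc. *Higher-Order Symb. Comput.* 12 (1999).
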